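% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=1100 \NoBlackBoxes \nologo
\def\P{\Bbb P}
\def\C{\Bbb C}
\def\O{\Cal O}
\def\M{\Cal M}
\def\init{\operatorname{in}}
\def\Sym{\operatorname{Sym}}

\topmatter
\title Counting normally jumping rational curves with one determinant\endtitle
\abstract We give a short proof of Ran's count of the rational curves with unbalanced normal bundle in a generic incidence pencil in $\P^n$, and of his theorem on normal bundles of generic genus-0 curves with one or two components. The jumping locus is cut out by one explicit determinant, whose initial forms account for the reducible curves. The formula as first stated needs some corrections, which we supply.\endabstract
\endtopmatter

\document

The normal bundle of an unramified rational curve of degree $d$ in $\P^n$ is a sum of $n-1$ line bundles. It is {\it almost balanced} if their degrees differ by at most 1, and {\it balanced} if they are equal. Sacchiero \cite{S} showed that it is almost balanced for a generic curve of degree $d\geq n$. Suppose that moreover $n-1$ divides $2d-2$, in which case $(d,n)$ is called {\it perfect}. Then the generic normal bundle is balanced and the exceptions, the {\it normally jumping} curves, form a divisor. The main result of Ran's paper \cite{R, Theorem 9.1} counts these curves in a generic one-parameter family defined by incidence to linear spaces.

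Ran applies Grothendieck--Riemann--Roch, and nearly all of his work goes into the reducible fibres. He first proves, by a six-step degeneration, both Sacchiero's theorem and a general position theorem for curves with two components \cite{R, Theorem 6.1}. He then determines a local $R^1$ module by constructing a special smoothing, whose exponents are chosen by a combinatorial game \cite{R, \S\S7--8}. Sacchiero's theorem has since been reproved as part of the interpolation theorems of \cite{ALY} and \cite{LV}. We know of no other proof of the count.

Here we prove both of Ran's theorems by linear algebra on polynomials. Sacchiero's theorem follows from a remark on Wronskians, by an induction on $d$ with no case distinctions. The same remark settles curves with two components. For a perfect pair, the jumping curves are the zeros of a determinant $\Delta$ in the coefficients of a parametrization. The contribution of a reducible curve is the lowest weight of a monomial of $\Delta$, and this can be read off the matrix. Comparing $\Delta$ with a resultant gives the count. No special smoothing is needed, and neither the structure of $R^1$ nor Grothendieck--Riemann--Roch enters. We also show that $\Delta$ is squarefree for $d>n$. This justifies weighting each jumping curve by an $h^1$, as is done in \cite{R}, rather than by a local length.

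Our formula (Theorem 5.1) covers all the pencils that Ran's does, but it is not identical to the printed one, whose value depends on an auxiliary choice. The differences are listed in Remark 5.2, and Example 5.3 gives an independent check. All references to \cite{R} are to the 2003 preprint; we have not compared it with the journal version.

Several ingredients are borrowed. The description of conormal sections as syzygies is classical \cite{GS, S, CR}. Matrices like ours occur in \cite{R, \S8} and, for parametrized curves in toric varieties, in \cite{I}. The induction of \S1 is the one-secant degeneration of \cite{ALY, LV} written in coordinates. The closest form of it is in \cite{CLV, \S4}, where the normal bundle is specialized to a double modification at a point. What Lemma 1.1 adds is that the second modification is as general as one needs. The idea of moving one component by a projective transformation, and the model $uv=s$ for a smoothing, come from \cite{R, \S\S6--7}. Invariants of binary forms were used to study divisors on spaces of stable maps in \cite{P}.

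In \S1 we treat smooth curves and in \S2 curves with two components. In \S3 we introduce $\Delta$ and compute its lowest weights, and in \S4 we show that it is squarefree. The count is in \S5.

\subheading{Notational conventions}
We work over $\C$, with $n\geq 3$ and $\P^n$ the space of lines in $V=\C^{n+1}$. A dot denotes the pairing of $V^*$ with $V$, and a prime denotes a derivative. We write $x_+=\max(x,0)$, $r\O(k)$ for a sum of $r$ copies of $\O_{\P^1}(k)$, and $\doteq$ for equality up to a nonzero constant factor. As in \cite{R}, a {\it rational angle} is a union of two smooth rational curves meeting at one point with distinct tangents.

\subheading{1. Generic rational curves}

For $f=\sum_{j=0}^d f_ju^j\in V[u]$ and $k\geq 0$, set
$$T_k(f)=\{h\in V^*[u]:\ \deg h\leq k,\ \ h\cdot f=h'\cdot f=0\}.$$
The two conditions are equivalent to $h\cdot f=h\cdot f'=0$. Suppose $f$ defines an unramified map of degree $d$, with normal bundle $N_f$. By the Euler sequence,
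$$E_f:=N_f^*\otimes f^*\O_{\P^n}(1)\subset V^*\otimes\O$$
is the subbundle of linear forms vanishing on the embedded tangent lines. It has rank $n-1$ and degree $2-2d$, and $T_k(f)=H^0(E_f(k))$.

\proclaim{Lemma 1.1} Suppose the $f_j$ span $V$. For general $p\in\C$ and $w\in V$, the conditions
$$h(p)\cdot w=h'(p)\cdot w=0\tag 1.1$$
define a subspace of $T_k(f)$ of dimension $(\dim T_k(f)-2)_+$.
\endproclaim

\demo{Proof} This is clear if $\dim T_k(f)\leq 1$. Otherwise take independent $g,h\in T_k(f)$. It suffices to show that the Wronskian of $g\cdot w$ and $h\cdot w$ is nonzero for some $w$. If it is not, these two polynomials are linearly dependent for every $w$, so
$$g(u)h(p)=h(u)g(p)\quad\text{in }\Sym^2V^*,\quad\text{for all }u,p.$$
Fix $p$ with $h(p)\neq0$. For general $u$ the linear form $h(u)$ is not a multiple of $h(p)$, since $h(p)$ does not annihilate $f$. By unique factorization $g(p)=ch(p)$ for some $c\in\C$. Then $g=ch$, a contradiction.\qed
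\enddemo

\proclaim{Theorem 1.2} For general $f$ of degree $d\geq n$ and all $k\geq0$,
$$\dim T_k(f)=\big((n-1)(k+1)-2(d-1)\big)_+.\tag 1.2$$
Consequently $N_f$ is almost balanced.
\endproclaim

\demo{Proof} The right side is $\chi(E_f(k))_+$, which is a lower bound. By semicontinuity it suffices to find, for each $k$, one $f$ for which it is an upper bound.

For $d=n$ take $f=(1,u,\dots,u^n)$. Then $h(u)\cdot f(x)$ is an arbitrary polynomial of bidegree at most $(k,n)$, and $h\in T_k(f)$ means that it is divisible by $(u-x)^2$. So the dimension is $(n-1)(k-1)_+$, as required.

To pass from $d$ to $d+1$, take $f,p,w$ general and put $f^s=(u-p)f+sw$. Consider the linear system on $h$ consisting of $h\cdot f^s=h'\cdot f^s=0$ and (1.1). For $s\neq0$, setting $u=p$ shows that (1.1) is redundant, so the solution space is $T_k(f^s)$. For $s=0$ it is the subspace in Lemma 1.1. Hence $\dim T_k(f^s)\leq(\dim T_k(f)-2)_+$ for general $s$. This proves (1.2).

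Negative twists of $E_f$ have no sections. Together with (1.2), this shows that no twist has both $H^0$ and $H^1$ nonzero. So $E_f$ is almost balanced.\qed
\enddemo

\subheading{2. Generic rational angles}

Let $C=C_1\cup C_2\subset\P^n$ be a rational angle of bidegree $(a,b)$, parametrized by $F\in V[u]$ and $G\in V[v]$ with $F(0)=G(0)$. Let $E_C=(\Cal I_C/\Cal I_C^2)\otimes\O_{\P^n}(1)$, let $E_i$ be its restriction to $C_i$, and let $M$ be its fibre at the node.

Choose affine coordinates $x,y,z_3,\dots,z_n$ centred at the node, in which the two branches have velocities $\partial_x$ and $\partial_y$. Let $S\subset V^*$ be the span of the $z_i$. In suitable analytic coordinates tangent to these, $\Cal I_C=(XY,Z_3,\dots,Z_n)$. The map
$$\eta\mapsto\big(d\eta(0),\ \eta_{xy}(0)\big),\qquad\eta\in\Cal I_C,$$
kills $\frak m\Cal I_C$, where $\frak m$ is the maximal ideal, and takes these generators to a basis of $S\oplus\C$. It therefore identifies $M$ with $S\oplus\C$. The class of $XY$ is $\sigma=(0,1)$.

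Sending $\eta$ to $h=d\eta|_{C_1}$ identifies $E_1$ with the subsheaf of $E_F$ generated near the node by $X\,dY$ and the $dZ_i$. Also $h\cdot\partial_y=\eta_y|_{C_1}$, whose derivative at $0$ is $\eta_{xy}(0)$. Since $G'(0)\equiv\partial_y$ modulo $F(0)$, we obtain:
$$\gathered E_1=\{h\in E_F:\ h(0)\cdot G'(0)=0\},\\
\text{and the value of $h$ in $M$ is }\big(h(0),\ h'(0)\cdot G'(0)\big).\endgathered\tag 2.1$$
In particular $\deg E_1=1-2a$. The same description holds for $E_2$, with $F$ and $G$ interchanged.

The Harder--Narasimhan filtrations of $E_1$ and $E_2$ induce two flags in $M$.

\proclaim{Theorem 2.1} Let $C$ be a generic rational angle of bidegree $(a,b)$, with $a\geq n$ and $b\geq1$. Then $E_1$ is almost balanced, and each member of the first flag meets each member of the second in the least possible dimension. No proper member of the first flag contains $\sigma$.
\endproclaim

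\demo{Proof} By Theorem 1.2, $E_F(k)\simeq r\O\oplus(n-1-r)\O(-1)$ for some $k$ and some $r\geq1$. As $G'(0)$ is general, (2.1) gives $h^0(E_1(k))=r-1=\chi(E_1(k))$ and $h^0(E_1(k-1))=0$. Hence
$$E_1(k)\simeq(r-1)\O\oplus(n-r)\O(-1).$$
If $r=1$ the first flag is trivial and we are done.

If $r\geq2$, its one nontrivial member $\Pi$ consists of the values of the sections of $E_1(k)$. The map $h\mapsto h(0)$ is injective on $T_k(F)$, so $\sigma\notin\Pi$. Since $F$ and $G$ are general, Lemma 1.1 applies with $p=0$ and $w=G'(0)$, and it shows that $\Pi\not\subset S$. Thus $\Pi$ is the graph of a nonzero functional on an $(r-1)$-dimensional subspace of $S$. Such graphs form a single dense orbit of $GL(S)$ in the Grassmannian of $M$.

Now move $C_1$ by a general linear transformation of $z_3,\dots,z_n$, leaving $C_2$ in place. By (2.1), the second flag is unchanged and $\Pi$ becomes a general point of this orbit. The flags are then in general position, which is an open condition.\qed
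\enddemo

In the language of \cite{R}, the components {\it interface well}. So Theorems 1.2 and 2.1 give both parts of \cite{R, Theorem 6.1}.

\subheading{3. The determinant and its lowest weights}

From now on $(d,n)$ is perfect, with $d\geq n$, and
$$m=\frac{2d-2}{n-1}\geq2,\qquad k=m-1.$$
(If $n-1$ divides $2d-2$ and $d<n$, there is nothing to count: either $d=1$, or $m=1$ and every curve is unbalanced.) For unramified $f$ the bundle $E_f(k)$ has slope $-1$. So $f$ is normally jumping exactly when its {\it multiplicity}
$$\mu(f):=h^1(N_f(-d-m-1))=\dim T_k(f)$$
is positive. The equality here is Serre duality.

Write $h=\sum_{i=0}^k h_iu^i$. The coefficients of $h\cdot f$ and $uh'\cdot f$ give the equations of $T_k(f)$:
$$\sum_{i+j=l}\psi(i)\,h_i\cdot f_j=0,\qquad \psi=1\text{ or }\psi=i,\qquad 0\leq l\leq d+k.\tag 3.1$$
The diagonals $l=0$ and $l=d+k$ have one term each, and there we keep only $\psi=1$. This leaves $2(d+k)=m(n+1)$ equations in $m(n+1)$ unknowns. Let $\Delta=\Delta_m(f)$ be their determinant. On any other diagonal we may replace $1,i$ by another basis of the affine functions of $i$, at the cost of a constant factor.

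The polynomial $\Delta$ is homogeneous of degree $m(n+1)$, and it is nonzero by Theorem 1.2. In homogeneous coordinates on $\P^1$, the equations say that both partial derivatives of $h$ annihilate $f$. So the zero set of $\Delta$ is $SL_2$-invariant. As $SL_2$ is connected and has no nontrivial characters, every irreducible factor of $\Delta$ is an $SL_2$-invariant.

Given a function $\phi$, assign the weight $\phi(j)$ to the coordinates of $f_j$. Let $\init_\phi P$ be the part of lowest weight of a polynomial $P$; it is multiplicative in $P$. Let $\nu_b$ be the lowest weight in $\Delta$ for $\phi_b(j)=(b-j)_+$. Equivalently, $\nu_b$ is the order in $s$ of $\Delta$ along the arc
$$\sum_j s^{(b-j)_+}f_ju^j,\qquad f_j\text{ general}.\tag 3.2$$
We shall see in \S5 that this arc smooths the angle of bidegree $(a,b)$, $a=d-b$, given by
$$F(u)=\sum_{j=0}^a f_{b+j}u^j,\qquad G(v)=\sum_{j=0}^b f_{b-j}v^j.$$

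\proclaim{Proposition 3.1} For $1\leq b\leq a$ we have $\nu_b=b^2+1+\lambda_b$, where
$$\lambda_b=\cases b-1,& b<n,\ m\neq3,\\
b-1+(n-a)_+,& b<n,\ m=3,\\
\sum_{j\geq1}\big(2b-1-j(n-1)\big)_+,& b\geq n.\endcases\tag 3.3$$
\endproclaim

We prove the three cases in turn. For a set $I$ of $n+1$ indices, write $[I]=\det(f_j)_{j\in I}$. These brackets are distinct irreducible polynomials.

\subheading{Step 1: Case $b<n$, $m\neq3$}
With $\psi=1-i$ on diagonal $l$ and $\psi=i$ on diagonal $l+1$, the equations read
$$h_0\cdot f_l-h_2\cdot f_{l-2}-\cdots=0,\qquad h_1\cdot f_l+2h_2\cdot f_{l-1}+\cdots=0.$$
For $m=2$ only the first terms are present, so
$$\Delta_2\doteq[0,\dots,n]^2.\tag 3.4$$
For any $m$ and any $0<b<d$, substitute (3.2). For $l<b$ both equations are divisible by $s^{b-l}$. Dividing and setting $s=0$, we find that $\nu_b\geq b(b+1)$, and that the part of $\Delta$ of weight $b(b+1)$ is the determinant $\Theta_b$ of the system
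$$h_0\cdot f_l=h_1\cdot f_l=0\quad(l<b),\qquad h\in T_k(F).\tag 3.5$$

Take $m\geq4$ and $b=n-1$. Then (3.5) is block triangular. It contains the equations $h_0\cdot f_l=0$ for $0\leq l\leq n$. With $h_0$ deleted, the two equations on diagonal $n+1$ are equivalent to $h_1\cdot f_n=h_2\cdot f_{n-1}=0$, so we also have $h_1\cdot f_l=0$ for $0\leq l\leq n$. With $h_1$ deleted as well, the remaining equations are those of $T_{k-2}(F)$, in the unknowns $h_2,\dots,h_k$. Hence $\Theta_{n-1}\neq0$, and
$$\init_{\phi_{n-1}}\Delta_m\doteq[0,\dots,n]^2\,\Delta_{m-2}(f_{n-1},\dots,f_d).\tag 3.6$$

By (3.4) or (3.6), $\Delta$ has a monomial of degree exactly 2 in each of $f_0,\dots,f_{n-2}$. For every $b<n$ its $\phi_b$-weight is $b(b+1)$. So $\nu_b=b(b+1)$.

\subheading{Step 2: Case $m=3$}
Here $n=2e+1$ and $d=3e+1$ for some $e\geq1$. The matrix of (3.1) is the map $h\mapsto(h_i\cdot f_j)_{i,j}$ followed by a constant matrix. Expand $\Delta$ by the Cauchy--Binet formula. A nonzero term arises by omitting one of the three pairs $(i,j)$ on each diagonal $l=2,\dots,d$, say $(i_l,l-i_l)$, in such a way that $i_l$ takes each of the values $0,1,2$ exactly $d-n=e$ times. The term is a product of three brackets, one for each $i$, formed from the retained indices $j$. Its coefficient is nonzero, because retaining $i$ and $i'$ on a diagonal contributes the factor $i'-i$. Its weight is
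$$3\sum_j\phi(j)-\sum_l\phi(l-i_l).$$

Suppose $l<l'$ and $i_l<i_{l'}$. Interchanging $i_l$ and $i_{l'}$ moves the two omitted indices $j$ further apart and preserves their sum. So the nonincreasing sequence $(i_l)$ gives a term of least weight for every convex $\phi$, and the only one for $\phi=j^2$. In particular its monomials are not cancelled by other terms. It omits the intervals $[0,e-1]$, $[e+1,2e]$ and $[2e+2,d]$. Writing $I_2,I_1,I_0$ for their complements in $[0,d]$, we get
$$\init_{j^2}\Delta_3\doteq[I_0][I_1][I_2].\tag 3.7$$
This product has degree 3 in $f_e$ and $f_n$, and degree 2 in every other $f_j$. As $\phi_b$ is convex and $b<n$,
$$\nu_b=b(b+1)+(b-e)_+=b(b+1)+(n-a)_+.$$

\subheading{Step 3: Case $b\geq n$}
Write $2b-1=q(n-1)+\rho$ with $0\leq\rho<n-1$. Then $2a-1=(k-q)(n-1)+(n-1-\rho)$, and $0<q<k$. By Theorem 2.1, applied to each component of the angle $(F,G)$,
$$E_1(k-q)\simeq\rho\O\oplus(n-1-\rho)\O(-1),\qquad E_2(q)\simeq(n-1-\rho)\O\oplus\rho\O(-1),$$
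and the fibres of the two trivial summands are complementary in $M$. So if a section of $E_1(k-q)$ and a section of $E_2(q)$ have the same value in $M$, both are zero.

Shift the indices so that $-q\leq i\leq k-q$ and $-b\leq j\leq a$, and use $\psi=1,i$ in the new indices. The substitution (3.2) multiplies $f_j$ by $s^{(-j)_+}$. Multiply also the unknown $h_i$ by $s^{(-i)_+}$, which raises the order of the determinant by $(n+1)q(q+1)/2$. The term $h_i\cdot f_j$ on diagonal $l=i+j$ now carries the factor $s^{(-l)_+}$, and a further factor $s^{\min(|i|,|j|)}$ if $ij<0$.

Divide the equations on diagonal $l$ by $s^{(-l)_+}$, and divide the equation with $l=0$, $\psi=i$ by $s$. The lowest diagonal $l=-b-q$ has one equation and the other negative diagonals have two, so this lowers the order by $(b+q)^2+1$. At $s=0$ the system becomes
$$\sum_{i\geq0}h_iu^i\in T_{k-q}(F),\qquad\sum_{i\geq0}h_{-i}v^i\in T_q(G),\qquad h_1\cdot G'(0)=h_{-1}\cdot F'(0).$$
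The first two conditions imply $h_0\cdot F'(0)=h_0\cdot G'(0)=0$. So by (2.1) a solution is a pair of sections of $E_1(k-q)$ and $E_2(q)$ with the same value in $M$, and is therefore zero. Thus the new determinant has order 0, and
$$\nu_b=(b+q)^2+1-(n+1)\frac{q(q+1)}2=b^2+1+\sum_{j=1}^q\big(2b-1-j(n-1)\big).$$
This completes the proof of Proposition 3.1.\qed

\subheading{4. Multiplicities}

\proclaim{Proposition 4.1} If $m\geq3$, then $\Delta_m$ is squarefree. For every $m\geq2$, the order of $\Delta_m$ along each component of its zero set equals $\dim T_k(f)$ at a general point $f$ of that component.
\endproclaim

\demo{Proof} For $m=2$ both numbers are 2, by Step 1 above. For $m\geq3$ the second assertion follows from the first, since a matrix has corank 1 wherever its determinant vanishes to order 1.

Suppose $P^2$ divides $\Delta_m$, with $P$ irreducible. Then $(\init_\phi P)^2$ divides $\init_\phi\Delta_m$ for every $\phi$. For $m=3$ this contradicts (3.7). For $m\geq4$ we use (3.6) and induction. Since $P$ is invariant under the torus of $SL_2$, the indices $j$ in any monomial of $P$ have mean $d/2$. If $m\geq5$, then $\Delta_{m-2}$ is squarefree, so $\init_{\phi_{n-1}}P\doteq[0,\dots,n]$. This has mean index $n/2\neq d/2$, a contradiction.

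If $m=4$, then $\init_{\phi_{n-1}}P$ divides $[0,\dots,n][n-1,\dots,d]$, and the mean index forces it to be the whole product. Comparing degrees, $\Delta_4$ is a square, and hence so is its initial form $\Theta_1$. Fix a general $F$ of degree $d-1=2n-2$. By Theorem 1.2, $E_F(3)\simeq2\O\oplus(n-3)\O(-1)$. So $T_3(F)$ has a basis $g,h$ such that $\Lambda_p=\langle g(p),h(p)\rangle$ has dimension 2 for all $p$. By (3.5), applied to $F(u+p)$, the determinant $\Theta_1$ is, as a function of $f_0$, a nonzero multiple of
$$g(p)h'(p)-h(p)g'(p)\in\Sym^2V^*.$$
This quadric is thus the square of a linear form. It vanishes where $g(p)$ and $h(p)$ do, so that form lies in $\Lambda_p$. Comparing terms in $\Lambda_p\otimes(V^*/\Lambda_p)$ gives $g'(p),h'(p)\in\Lambda_p$. Hence $\Lambda_p$ is independent of $p$. It then annihilates $F$, which is impossible because $F$ is nondegenerate.\qed
\enddemo

\subheading{5. The count}

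Let $\M=\overline M_{0,0}(\P^n,d)$ be the space of stable maps. We use the following standard facts \cite{FP}. It is a normal projective variety. Its automorphism-free locus is smooth and carries a universal curve. Its boundary has components $\delta_b$, $1\leq b\leq d/2$. The general point of $\delta_b$ is a generic angle of bidegree $(d-b,b)$, and there the smoothing parameter of the node is a local equation for $\delta_b$. Ramified maps from $\P^1$ have codimension $n-1\geq2$. So outside a closed set of codimension at least 2, every point of $\M$ is an embedded angle or an unramified map from $\P^1$, and has no automorphisms.

Let $A_1,\dots,A_t\subset\P^n$ be generic linear spaces of codimension at least 2, with $\sum(\operatorname{codim}A_i-1)=\dim\M-1$. The corresponding {\it incidence pencil} $B$ is the preimage of $\prod A_i$ under the evaluation map $\overline M_{0,t}(\P^n,d)\to(\P^n)^t$. It is the smooth complete model of the family of rational curves meeting all the $A_i$, as in \cite{R}.

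Kleiman's theorem \cite{K} says that, under a map from a variety to $(\P^n)^t$, the preimage of a general translate of $\prod A_i$ is empty or of the expected dimension, and is smooth if the variety is. The forgetful map to $\M$ has $t$-dimensional fibres, and it is flat with reduced fibres over the automorphism-free locus. So $B\to\M$ avoids any given closed set of codimension 2 and is transverse to any given reduced divisor. In particular the universal curve pulls back to a smooth surface $X\to B$.

Let $L$ be the pullback to $X$ of the hyperplane class, and $\omega=K_{X/B}$. Write each reducible fibre as $X_1\cup X_2$, with $a=L.X_1\geq b=L.X_2$. Let $N_{a,b}$ be the number of fibres of bidegree $(a,b)$, and $N^{\text{red}}$ their total number. A {\it twisting divisor} is a divisor $D$ on $X$ of degree $m+1$ on the fibres and of degree 1 on each $X_2$.

\proclaim{Theorem 5.1} Let $(d,n)$ be perfect, $d\geq n\geq3$. The number $J$ of normally jumping curves in a generic incidence pencil, each counted with its multiplicity $\mu$, is
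$$J=\frac{m(n+1)}{2d}\Big(L^2+\sum b^2N_{a,b}\Big)-\sum(b^2+1+\lambda_b)N_{a,b}.\tag 5.1$$
Here the sums are over $a+b=d$, $1\leq b\leq a$, and $\lambda_b$ is given by \rom{(3.3)}. Equivalently, for any twisting divisor $D$,
$$J=L(L+2\omega)+D\Big(2L-\frac{n-3}2\,\omega-\frac{n-1}2\,D\Big)-2N^{\text{red}}-\sum\lambda_bN_{a,b}.\tag 5.2$$
Each of these curves has $\mu=1$ if $d>n$, and $\mu=2$ if $d=n$.
\endproclaim

\demo{Proof} The unramified $f$ map smoothly onto an open subset of $\M$, and the fibres are the orbits of scaling and $SL_2$. So the divisor of $\Delta$ descends, with the same multiplicities. Let $\Cal J$ be its closure in $\M$. Transversality and Proposition 4.1 give $J=\Cal J.B$, as well as the last assertion.

Let $R(f)$ be the resultant of the first two coordinates of $f$. It is an irreducible $SL_2$-invariant of degree $2d$. It defines in the same way the divisor $\Cal H$ of curves meeting a fixed linear space of codimension 2, and $\Cal H.B=L^2$. The quotient $\Delta^{2d}/R^{m(n+1)}$ is invariant and of degree 0, so it is a rational function on $\M$.

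We compute its order along $\delta_b$. With $v=s/u$, the polynomial (3.2) equals
$$u^b\big(F(u)+G(v)-f_b\big).$$
It therefore defines a family of stable maps on the surface $uv=s$ in $\P^1\times\P^1\times\Bbb A^1$, whose central fibre is the generic angle $(F,G)$. So the arc (3.2) meets $\delta_b$ transversely at a general point. Along it, $\Delta$ has order $\nu_b$. Each coordinate of (3.2) has $a$ roots tending to the roots of the same coordinate of $F$. Its other $b$ roots are asymptotic to $s/v_i$, where the $v_i$ are the roots of that coordinate of $G$. Writing $R$ as a product of differences of roots, we see that it has order $b^2$. Hence
$$2d\,\Cal J-m(n+1)\Cal H+\sum_b\big(2d\,\nu_b-m(n+1)b^2\big)\delta_b\sim0.$$
Intersecting with $B$ and using Proposition 3.1 gives (5.1).

To get (5.2), contract the curves $X_2$ to obtain a $\P^1$-bundle over $B$. Write
$$L=\bar L-\sum bX_2,\qquad\omega=\bar\omega+\sum X_2,\qquad D=\bar D-\sum X_2,$$
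where the barred classes are pulled back from that bundle. Each $X_2$ contributes $1-b^2$ to the first two terms of (5.2), and so $-1-b^2$ to the first three. For the barred classes we may work over one component of $B$. Let $\Phi$ be a fibre and $\xi=-\bar\omega/2$, so that $\xi^2=0$ and $\xi.\Phi=1$. Numerically $\bar L=d\xi+x\Phi$ and $\bar D=(m+1)\xi+y\Phi$ for some $x,y$. Their contribution is
$$(2d+2m-2)x+\big(2d-2-m(n-1)\big)y=m(n+1)x=\frac{m(n+1)}{2d}\bar L^2.$$
Since $\bar L^2=L^2+\sum b^2N_{a,b}$, the two formulas agree.\qed
\enddemo

The numbers $L^2$ and $N_{a,b}$ are ordinary incidence counts, computable by the recursions recalled in \cite{R, Appendix}.

\remark{Remark 5.2} Formula (9.3) of \cite{R} differs from (5.2) in three ways.

First, its intersection terms are printed as $L(L+\omega)-D(\frac{n-3}2\omega+\frac{n-1}2L)$. This cannot be right for all $D$: adding a fibre to $D$ gives another twisting divisor, but changes the expression by $n-3-(n-1)d/2\neq0$.

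Second, it has no local term for $b\geq n$. Such an angle has no cohomology for the twist used in Step 3 of \S3, but that twist has degree $q+1$ on $X_2$, whereas $D$ has degree 1.

Third, it has $b-1$ in place of $b-1+(n-a)$ when $m=3$ and $a<n$.
\endremark

\remark{Example 5.3} For $d=n$, (5.1) gives $J=\frac1n\big((n+1)L^2-\sum ab\,N_{a,b}\big)$. This is twice the degree on $B$ of the divisor of degenerate curves, whose class is computed in \cite{CHS}.

For quartics in $\P^3$ we have $m=3$, $\lambda_1=0$ and $\lambda_2=2$, so
$$J=\tfrac32L^2-\tfrac12N_{3,1}-N_{2,2}.$$
Such a curve is the projection of the rational normal quartic from a point of $\P^4$, and $\Delta$ is an $SL_2$-invariant cubic in that point. It is therefore the equation of the secant variety, and the jumping quartics are the nodal ones. The double point formula \cite{F, \S9.3} for $X\to\P^3\times B$ counts these as $L^2-2L\omega+N^{\text{red}}$. Since $4L\omega=-L^2+3N_{3,1}+4N_{2,2}$, the two counts agree. This confirms that $\lambda_2$ is 2 rather than 1.
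\endremark

\Refs\widestnumber\key{CHS}
\ref\key ALY\by A. Atanasov, E. Larson, D. Yang\paper Interpolation for normal bundles of general curves\jour Mem. Amer. Math. Soc.\vol 257\yr 2019\endref
\ref\key CHS\by I. Coskun, J. Harris, J. Starr\paper The effective cone of the Kontsevich moduli space\jour Canad. Math. Bull.\vol 51\yr 2008\pages 519--534\endref
\ref\key CLV\by I. Coskun, E. Larson, I. Vogt\paper Normal bundles of rational curves in Grassmannians\finalinfo arXiv:2404.08102\endref
\ref\key CR\by I. Coskun, E. Riedl\paper Normal bundles of rational curves in projective space\jour Math. Z.\vol 288\yr 2018\pages 803--827\endref
\ref\key F\by W. Fulton\book Intersection theory\publ Springer\yr 1984\endref
\ref\key FP\by W. Fulton, R. Pandharipande\paper Notes on stable maps and quantum cohomology\jour Proc. Sympos. Pure Math.\vol 62, Part 2\yr 1997\pages 45--96\endref
\ref\key GS\by F. Ghione, G. Sacchiero\paper Normal bundles of rational curves in $\P^3$\jour Manuscripta Math.\vol 33\yr 1980\pages 111--128\endref
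\ref\key I\by H. Iwasaki\paper Normal bundle splitting strata of rational curves in toric varieties\finalinfo arXiv:2609.39309\endref
\ref\key K\by S. Kleiman\paper The transversality of a general translate\jour Compositio Math.\vol 28\yr 1974\pages 287--297\endref
\ref\key LV\by E. Larson, I. Vogt\paper Interpolation for Brill--Noether curves\jour Forum Math. Pi\vol 11\yr 2023\pages e25\endref
\ref\key P\by R. Pandharipande\paper Intersections of $\Bbb Q$-divisors on Kontsevich's moduli space $\overline M_{0,n}(\P^r,d)$ and enumerative geometry\jour Trans. Amer. Math. Soc.\vol 351\yr 1999\pages 1481--1505\endref
\ref\key R\by Z. Ran\paper Normal bundles of rational curves in projective spaces\finalinfo arXiv:math/0310054 (2003); journal version in Asian J. Math. 11 (2007)\endref
\ref\key S\by G. Sacchiero\paper Fibrati normali di curve razionali dello spazio proiettivo\jour Ann. Univ. Ferrara Sez. VII\vol 26\yr 1980\pages 33--40\endref
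\endRefs
\enddocument
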